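# A proof of the Harvey–Peres theorem by one chain of inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Peres proved that a finitary homomorphism between Bernoulli shifts of equal entropy and different informational variance has a coding length with infinite 1/2 moment. We prove their theorem, in its full quantitative form, by one chain of inequalities. The proof uses Bayes' rule, subadditivity of entropy and the Taylor expansion of the cosine. It uses no central limit theorem. In a separate section we strengthen the theorem to a pointwise bound on the tail of the coding length.

## 1. The theorem and its history

Let $p$ and $q$ be probability vectors on finite alphabets $A$ and $B$. We discard letters of probability zero and put $a=|A|$, $b=|B|$. Logarithms are natural. The *entropy* and the *informational variance* of $p$ are
$$
h(p)=-\sum_\alpha p_\alpha\log p_\alpha,\qquad
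\sigma_p^2=\sum_\alpha p_\alpha\bigl(-\log p_\alpha-h(p)\bigr)^2 .
$$

Let $x=(x_j)_{j\in\mathbb Z}$ be i.i.d. with marginal $p$. A *homomorphism* from $B(p)$ to $B(q)$ is a measurable map $\varphi$, commuting with the shift, such that $y=\varphi(x)$ is i.i.d. with marginal $q$. Its *coding length* $N$ is the least $r\ge0$ such that the observed word $x_{-r},\dots,x_r$ determines $y_0$, up to a null set. The map is *finitary* if $N<\infty$ almost surely.

**Theorem 1 (Harvey and Peres [2, Theorem 1]).** *Suppose that $h(p)=h(q)$ and $\sigma_p^2\ne\sigma_q^2$. There is a constant $c_{p,q}>0$ such that every finitary homomorphism from $B(p)$ to $B(q)$ satisfies*
$$
\liminf_{n\to\infty}\frac{\mathbf E(N\wedge n)}{\sqrt n}\ge c_{p,q}.
$$
*Consequently $\mathbf E\sqrt N=\infty$.*

### Previous results

Keane and Smorodinsky [3] showed that Bernoulli shifts of equal entropy are finitarily isomorphic. If an isomorphism and its inverse both have finite expected coding length, then $\sigma_p^2=\sigma_q^2$ (Parry [5]), and in fact $p$ is a permutation of $q$ (Schmidt [8]). Meshalkin's code [4] shows that the exponent $1/2$ in Theorem 1 is sharp.

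Gabor [1] extended the moment conclusion of Theorem 1 to $\mathbb Z^d$, with exponent $d/2$. He also showed that, at equal entropy, a homomorphism with exponential tails forces $p$ to be a permutation of $q$.

The simplest earlier proof of Theorem 1 that I know is the original one. Gabor's proof of the $\mathbb Z^d$ extension uses the same ingredients together with a model on a finite torus.

### What is new

The main contribution is the proof in Section 2. Like the original, it compares the information in an input block with the information in the corresponding output block. However, it needs neither of the two lemmas on which the original rests.

- Lemma 3 of [2] uses a version of the central limit theorem that gives convergence of the expectations of an unbounded function. It then treats the cases $\sigma_p<\sigma_q$ and $\sigma_p>\sigma_q$ in turn. We use a bounded quantity that is exactly multiplicative, so the only limit we need is $(1-s/n+O(n^{-2}))^n\to e^{-s}$. Weak convergence, uniform integrability, the Gaussian integral and the case distinction all disappear.
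- Lemma 4 of [2] introduces a random set of undetermined sites, compares cylinder sets, and derives a pathwise one-sided inequality. We get a two-sided bound directly from Bayes' rule, and then treat one output letter at a time.

The summation of tail probabilities over the two ends of a block, and the final use of dominated convergence, are as in [2]. The tools are classical. The sum $\sum p_\alpha^z$ is Tuncel's beta function [9], used here at complex $z$. The quantity $H(\xi\mid\eta)+H(\eta\mid\xi)$ is Rokhlin's metric [7]. Comparing information functions through conditional information is the idea behind the information cocycle [6].

Sections 3 and 4 give extensions. The proof of Theorem 1 does not depend on them.

## 2. Proof of Theorem 1

Let $\xi=(x_1,\dots,x_{2n})$ and $\eta=(y_1,\dots,y_{2n})$. Write $P(\xi)$, $P(\eta\mid\xi)$, and so on, for the probabilities of the values that occur. Thus $H(\eta\mid\xi)=\mathbf E|\log P(\eta\mid\xi)|=H(\xi,\eta)-H(\xi)$. Put
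$$
Z_p(t)=\sum_\alpha p_\alpha^{\,1+it}.
$$
Each block has i.i.d. letters, so $\mathbf E\,P(\xi)^{it}=Z_p(t)^{2n}$ and $\mathbf E\,P(\eta)^{it}=Z_q(t)^{2n}$. Hence, for $t>0$,
$$
\begin{aligned}
\bigl|Z_p(t)^{2n}-Z_q(t)^{2n}\bigr|
&\le t\,\mathbf E\bigl|\log P(\xi)-\log P(\eta)\bigr|
&&\text{since } |e^{iu}-e^{iv}|\le|u-v|\\
&= t\,\mathbf E\bigl|\log P(\xi\mid\eta)-\log P(\eta\mid\xi)\bigr|
&&\text{by Bayes' rule}\\
&\le t\,\bigl(H(\xi\mid\eta)+H(\eta\mid\xi)\bigr)
&&\text{by the triangle inequality}\\
&= 2t\,H(\eta\mid\xi)
&&\text{since } H(\xi)=H(\eta)\\
&\le 2t\sum_{j=1}^{2n}H(y_j\mid\xi)
&&\text{by subadditivity}\\
&\le 4t\log b\cdot\mathbf E(N\wedge n).
\end{aligned}
\tag{1}
$$
For the last line, let $r=\min(j-1,2n-j)$. The word $\xi$ fails to determine $y_j$ with probability at most $\mathbf P(N>r)$. When it fails, the conditional law of $y_j$ has entropy at most $\log b$. So $H(y_j\mid\xi)\le \mathbf P(N>r)\log b$. Each $r\in\{0,\dots,n-1\}$ occurs twice, and $\sum_{r=0}^{n-1}\mathbf P(N>r)=\mathbf E(N\wedge n)$.

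Now take $t=1/\sqrt n$. Since
$$
|Z_p(t)|^2=\sum_{\alpha,\alpha'}p_\alpha p_{\alpha'}\cos\Bigl(t\log\frac{p_\alpha}{p_{\alpha'}}\Bigr)=1-\sigma_p^2t^2+O(t^4),
\tag{2}
$$
we have $|Z_p(t)|^{2n}\to e^{-\sigma_p^2}$, and likewise for $q$. The hypotheses force $b\ge2$, so (1) gives
$$
\liminf_{n\to\infty}\frac{\mathbf E(N\wedge n)}{\sqrt n}\ \ge\ c_{p,q}:=\frac{\bigl|e^{-\sigma_p^2}-e^{-\sigma_q^2}\bigr|}{4\log b}>0 .
$$
Finally, $(N\wedge n)/\sqrt n$ is at most $\sqrt N$ and tends to $0$ almost surely. Dominated convergence therefore rules out $\mathbf E\sqrt N<\infty$. ∎

## 3. Other consequences of the same chain

**Maps that are not finitary.** The first five lines of (1) hold for every coupling of the two blocks. For any homomorphism, stationarity gives $H(y_j\mid\xi)\le H(y_0\mid x_{-r},\dots,x_r)$, with $r$ as above. So if $h(p)=h(q)$, every homomorphism, finitary or not, satisfies
$$
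\liminf_{n\to\infty}\frac1{\sqrt n}\sum_{r=0}^{n-1}H(y_0\mid x_{-r},\dots,x_r)\ \ge\ \frac14\bigl|e^{-\sigma_p^2}-e^{-\sigma_q^2}\bigr| .
$$

**The constant.** Theorem 1 does not specify $c_{p,q}$, but the proof in [2] gives the value $|\sigma_p-\sigma_q|/(2\sqrt{2\pi}\,\lambda)$, where
$$
\lambda=\max_\beta(-\log q_\beta)\ge\log b .
$$
If one does use the central limit theorem, (1) improves this value. Write $h$ for the common entropy. The central limit theorem and the boundedness of the normalized second moments give
$$
n^{-1/2}\,\mathbf E\bigl|\log P(\xi)+2nh\bigr|\to 2\sigma_p/\sqrt\pi ,
$$
and likewise for $\eta$. By (1), $\mathbf E|\log P(\xi)-\log P(\eta)|\le4\log b\cdot\mathbf E(N\wedge n)$. The triangle inequality now yields the constant $|\sigma_p-\sigma_q|/(2\sqrt\pi\log b)$, which is larger by a factor of at least $\sqrt2$.

**Markov chains.** Let $x$ and $y=\varphi(x)$ be stationary irreducible finite Markov chains with the same entropy rate $h$. The central limit theorem for such chains says that $(\log P(\xi)+2nh)/\sqrt{2n}$ converges in law to a centered normal variable. Its variance $\sigma_p^2\ge0$ is the asymptotic informational variance. Hence $|\mathbf E\,P(\xi)^{i/\sqrt n}|\to e^{-\sigma_p^2}$, and likewise for $\eta$.

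Start (1) from $|\mathbf E\,P(\xi)^{it}-\mathbf E\,P(\eta)^{it}|$. Now $H(\xi)-H(\eta)=H(x_0)-H(y_0)$ is constant in $n$, so the fourth line acquires an error $O(t)$. Nothing else changes. Theorem 1 therefore holds for Markov chains, with the constant of Section 2. This recovers the result of [2, §6].

## 4. A pointwise strengthening

Theorem 1 says that $\mathbf P(N>n)$ is at least of order $n^{-1/2}$ on average over $n$. Combining $Z_p$ with a periodic-word inequality of Gabor [1, §2] gives this for every $n$. It also gives a bound when the variances agree. Put
$$
D_k=\sum_\alpha p_\alpha(\log p_\alpha)^k-\sum_\beta q_\beta(\log q_\beta)^k .
$$

**Theorem 2.** *Suppose that $h(p)=h(q)$ and that $p$ is not a permutation of $q$. Then there is a least $k$ with $D_k\ne0$, and $2\le k\le a+b-1$. There is $c>0$, depending only on $p$ and $q$, such that every finitary homomorphism from $B(p)$ to $B(q)$ satisfies*
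$$
\mathbf P(N>n)\ge c\,n^{-(k-1)/2}\qquad\text{for all } n\ge1 .
$$

If $\sigma_p^2\neq\sigma_q^2$, then $k=2$, and the bound has the order of the tail of Meshalkin's code. In general the bound gives $\mathbf E N^{(k-1)/2}=\infty$. So, at equal entropy, $\mathbf E N^{(a+b-2)/2}<\infty$ forces $p$ to be a permutation of $q$. Over $\mathbb Z$, this replaces the exponential tails assumed in [1] by one explicit moment.

I have not seen Theorem 2 in the literature. It does not settle the question in [2, §7] of whether a finite moment of order $1-1/k$ already forces $D_k=0$.

**Proof.** Consider the signed measure $\sum_\alpha p_\alpha\delta_{\log p_\alpha}-\sum_\beta q_\beta\delta_{\log q_\beta}$. It is nonzero, it has at most $a+b$ atoms, and its moments are $D_0,D_1,\dots$. By the Vandermonde determinant, one of $D_0,\dots,D_{a+b-1}$ is nonzero. Since $D_0=D_1=0$, the claim about $k$ follows.

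*Step 1: truncation.* Fix $n\ge1$. Call $v\in A^{2n+1}$ *decisive with value $\beta$* if $y_0=\beta$ almost surely on the event $(x_{-n},\dots,x_n)=v$. Put $f(v)=\log q_\beta$ in that case, and $f(v)=0$ if $v$ is not decisive. For $z\in A^{\mathbb Z}$, let $f_j(z)=f(z_{j-n},\dots,z_{j+n})$. Then $f_j(x)-\log q_{y_j}\ge0$ almost surely. With $h$ and $\lambda$ as in Section 3, its mean is
$$
\varepsilon:=\mathbf E f_0(x)+h\le\lambda\,\mathbf P(N>n).
$$

*Step 2: Gabor's inequality.* For $w\in A^m$, let $\bar w$ be the sequence of period $m$ with $\bar w_j=w_j$ for $1\le j\le m$. Put
$$
L(w)=\sum_{j=1}^m\log p_{w_j},\qquad F(w)=\sum_{j=1}^m f_j(\bar w).
$$
We claim that $L(w)\le F(w)$.

The event that $x$ agrees with $\bar w$ on $[1-n,Mm+n]$ has probability at least $(\min_\alpha p_\alpha)^{2n}e^{ML(w)}$. It almost surely prescribes $y_j$ at each $j\in[1,Mm]$ whose window in $\bar w$ is decisive. The probability that $y$ takes all these prescribed values is $e^{MF(w)}$. Thus
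$$
(\min_\alpha p_\alpha)^{2n}e^{ML(w)}\le e^{MF(w)} .
$$
Letting $M\to\infty$ proves the claim.

*Step 3: approximating the output information.* Let $m\ge4n$ and $w=(x_1,\dots,x_m)$. Each window of length $2n+1$ in $\bar w$ has i.i.d. letters, so $F(w)-L(w)$ has mean $m\varepsilon$. Define
$$
V_m=\sum_{j=1}^m f_j(x)-F(w)+L(w).
$$
By Steps 1 and 2, $V_m-\sum_{j=1}^m\log q_{y_j}$ is a difference of two nonnegative variables, each of mean $m\varepsilon$. Hence, for $t>0$,
$$
\bigl|\mathbf E e^{itV_m}-Z_q(t)^m\bigr|\le2tm\varepsilon .
\tag{3}
$$

*Step 4: comparing two lengths.* The terms with $n<j\le m-n$ cancel in $\sum_j f_j(x)-F(w)$. The remaining terms involve only the two disjoint blocks $x_{[1-n,\,2n]}$ and $x_{[m-2n+1,\,m+n]}$. Therefore
$$
V_m=G\bigl(x_{[1-n,\,2n]},\,x_{[m-2n+1,\,m+n]}\bigr)+\sum_{j=2n+1}^{m-2n}\log p_{x_j},
$$
where the function $G$ does not depend on $m$. The two summands are independent, so
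$$
\mathbf E e^{itV_{5n}}=Z_p(t)^n\,\mathbf E e^{itV_{4n}} .
$$
Apply (3) with $m=4n$ and $m=5n$, and use $|Z_p(t)|\le1$. This gives
$$
\bigl|Z_p(t)^nZ_q(t)^{4n}-Z_q(t)^{5n}\bigr|\le18\,tn\,\lambda\,\mathbf P(N>n).
\tag{4}
$$

Take $t=1/\sqrt n$. By (2), $|Z_q(t)|^{5n}\to e^{-5\sigma_q^2/2}>0$. Taylor's formula gives
$$
Z_p(t)/Z_q(t)=1+D_k(it)^k/k!+O(t^{k+1}),
$$
and so
$$
n^{k/2-1}\,\Bigl|\bigl(Z_p(t)/Z_q(t)\bigr)^n-1\Bigr|\ \longrightarrow\
\begin{cases}|e^{-D_2/2}-1|,&k=2,\\[2pt] |D_k|/k!,&k\ge3.\end{cases}
$$
In both cases the limit is positive. Thus the left side of (4) is at least $c'n^{1-k/2}$ for $n\ge n_0$, where $c'>0$ and $n_0$ depend only on $p$ and $q$. The right side is $18\lambda\sqrt n\,\mathbf P(N>n)$. This proves the bound for $n\ge n_0$. For $n<n_0$, use $\mathbf P(N>n)\ge\mathbf P(N>n_0)$ and decrease $c$. ∎
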